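# D-Term Uplift at Weak Coupling with All Geometric Moduli Stabilised

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaz Avalos, Faraggi, Matyas and Percival have argued that the Fayet–Iliopoulos term of an anomalous $U(1)$ can raise the negative one-loop vacuum energy of a non-supersymmetric heterotic string above zero. Their examples are numerical minima along one real modulus and need $g_s^2>0.14$. We construct a chiral $\mathbb Z_2\times\mathbb Z_2$ $SO(10)$ model with Scherk–Schwarz breaking and prove that its one-loop potential has a non-degenerate local minimum in all twelve real geometric moduli. The model has no tachyons at any value of these moduli. The massless levels cancel at the minimum, and two massive string levels fix the Scherk–Schwarz radius. The energy there lies between $-4.9\times10^{-12}M_s^4$ and $-4.6\times10^{-12}M_s^4$. We also show that the one-loop $D$-term tadpole of this model has exactly its supersymmetric relation to the anomaly. With the same prescription for the $D$-term energy as in the earlier work, the minimum is uplifted for every $g_s^2\geq6.4\times10^{-10}$. As in that work, the dilaton is held fixed and the other scalars are set to zero.

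## 1. Introduction

Heterotic $\mathbb Z_2\times\mathbb Z_2$ orbifolds combine the chiral matter of grand unification with a solvable worldsheet theory. Supersymmetry (SUSY) is not observed, and in these models it can be broken without losing solvability by the Stringy Scherk–Schwarz (SSS) mechanism [1]. The moduli then acquire a one-loop potential, and one can ask whether it has a minimum with positive energy.

Many such models have an anomalous $U(1)_A$. In a supersymmetric vacuum this generates a Fayet–Iliopoulos (FI) term at one loop [2,3] and a positive vacuum energy at two loops [4]. The use of $D$-terms to uplift a negative minimum was proposed in [5]. Diaz Avalos, Faraggi, Matyas and Percival applied this idea to non-supersymmetric heterotic orbifolds [6,7].

In [7] they sampled $10^9$ models and integrated the potential numerically for about $10^3$ SSS candidates. They varied one real modulus and froze the other eleven. One candidate was uplifted. Its one-loop energy at the fermionic point is $-2.12\times10^{-4}M_s^4$ and its $D$-term energy is $1.44\times10^{-3}g_s^2M_s^4$, so the uplift requires $g_s^2>0.14$. Their example with explicit breaking requires $g_s^2>0.54$.

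Later work has addressed the frozen moduli in several ways. Two real moduli were varied in [8], and all geometric moduli were projected out by asymmetric boundary conditions in [9]. Antoniadis, Diaz Avalos and Faraggi [10] found numerically a minimum in all twelve moduli, with the other massless scalars also stable. Theirs is a type II model with energy $-7.9\times10^{-3}M_s^4$. An earlier negative minimum is described in [11]. We know of no $D$-term uplift of a one-loop minimum in all the geometric moduli.

In this paper we construct one. For the model of section 2 we prove the following.

1. There is no physical tachyon for any value of the moduli $T^{(j)},U^{(j)}$, $j=1,2,3$.
2. The anomalous trace is $\operatorname{Tr}Q_A=96\sqrt6$, and the one-loop $D$-term tadpole is related to it as in a supersymmetric model.
3. For some $R_*$ with $18<2\pi R_*<18.25$, the point
$$T^{(1)}=U^{(1)}=\tfrac12+iR_*,\qquad T^{(2)}=U^{(2)}=T^{(3)}=U^{(3)}=e^{2\pi i/3}\tag{1.1}$$
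is a critical point of the one-loop potential with positive definite $12\times12$ Hessian. Massless bosons and fermions are equal in number there, and
$$-4.9\times10^{-12}<V_{\text{one-loop}}/M_s^4<-4.6\times10^{-12}.\tag{1.2}$$

With the $D$-term energy of [6,7], the minimum is therefore positive for $g_s^2\ge6.4\times10^{-10}$. This lowers the required $g_s^2$ by eight orders of magnitude.

Several ingredients are known. Massless Bose–Fermi degeneracy makes the potential exponentially small [12], and its asymptotic sign is then set by the first massive level [13]. Points of enhanced symmetry are critical points [14], and extra massless bosons attract the moduli to them [15]. Massive bulk fields can stabilise a radius through their Casimir energy [16]. What we add is a string model in which the massive levels themselves fix a large SSS radius, while the other geometric moduli are stable and a large anomaly survives.

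The paper is organised as follows. Section 2 defines the model and section 3 treats its FI term. Section 4 writes the potential as a convergent series, whose light levels and symmetries are given in section 5. Sections 6 and 7 deal with tachyons and the chiral spectrum. Section 8 establishes the minimum and its uplift, and section 9 discusses the limits of the result. Appendix A bounds the heavy string states.

## 2. Model building in the orbifold formulation

We start from the $E_8\times E_8$ string on $T^2\times T^2\times T^2$, with coordinates $X^1,\dots,X^6$ of unit period. The holomorphic side is the supersymmetric one. We set $q=e^{2\pi i\tau}$ and measure lengths in units of $\sqrt{\alpha'}=1/M_s$.

### 2.1 A symmetric $\mathbb Z_2\times\mathbb Z_2$ $SO(10)$ model

We divide by the group $G=\mathbb Z_2^5$ with the following generators.

| | action on $T^6$ | $v$ | $u$ |
|---|---|---|---|
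| $b_1$ | $X^{3,4,5,6}\to-X^{3,4,5,6}$ | $v_1=(0,\frac12,-\frac12)$ | $u_0=(0,0,0,0,0,0,0,1)$ |
| $b_2$ | $X^{1,2,5,6}\to-X^{1,2,5,6}$ | $v_2=(-\frac12,0,\frac12)$ | $0$ |
| $s_1$ | $X^1\to X^1+\frac12$ | $(1,0,0)$ | $u_1=\frac12(1,1,1,1,0,0,0,0)$ |
| $s_2$ | $X^3\to X^3+\frac12$ | $0$ | $u_2=\frac12(1,-1,0,0,1,1,0,0)$ |
| $s_3$ | $X^4\to X^4+\frac12$ | $0$ | $u_3=\frac12(1,0,-1,0,-1,0,1,0)$ |

The vector $v$ shifts the bosonised light-cone fermions by $(0,v)$ and the observable $E_8$ lattice by $(v,0^5)$. The vector $u$ shifts the hidden $E_8$ lattice. For $\alpha\in G$ we write $v_\alpha,u_\alpha$ for the sums of the corresponding entries.

The generic gauge group is $SO(10)\times U(1)^3\times U(1)^8$. This is an orbifold of the same type as those of [7], with the same twelve geometric moduli. Its hidden sector is split more finely, so it is not among the models scanned there.

Let $\mathcal W$ be the union of the vector class of $SO(8)$ and the spinor class containing $(\frac12,\frac12,\frac12,\frac12)$. With $r=(r_0,r_1,r_2,r_3)$, the standard orbifold blocks [17] are
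$$\Psi[v,v']=\sum_{r\in\mathcal W+v}(-1)^{2r_0}e^{2\pi i(r-v/2)\cdot v'}q^{r^2/2},\qquad
\Theta[u,u']=\sum_{P\in E_8+u}e^{2\pi i(P-u/2)\cdot u'}q^{P^2/2}.\tag{2.1}$$
The partition function is
$$Z=\frac1{32\,\eta^{12}\bar\eta^{24}}\sum_{\alpha,\beta\in G}\Psi[v_\alpha,v_\beta]\;\overline{\Theta[v_\alpha,v_\beta]}\;\overline{\Theta[u_\alpha,u_\beta]}\;\prod_{j=1}^3\Gamma^{(j)}[\alpha,\beta].\tag{2.2}$$

If $\alpha$ and $\beta$ act on torus $j$ by translations, $\Gamma^{(j)}$ is the shifted Narain sum. If they generate a single reflection of that torus, it is $4|\eta|^6/|\vartheta|^2$. Here $\vartheta$ is $\vartheta_2$, $\vartheta_4$ or $\vartheta_3$ according as only $\beta$, only $\alpha$, or both reflect. In all other cases $\Gamma^{(j)}=0$.

The blocks are modular covariant, so modular invariance only requires the summand to be well defined on $G$. Adding a lattice vector $\delta$ to $u$ or $u'$ multiplies $\Theta[u,u']$ by $e^{-\pi i\delta\cdot u'}$ or $e^{\pi i\delta\cdot u}$, and likewise for $\Psi$. These phases cancel between $\Psi$ and the observable block. In the hidden block they equal one, because $u_0,\dots,u_3$ are orthonormal and $2u_a\in E_8$.

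### 2.2 Vanishing blocks

Let $K$ be the subgroup generated by $\alpha$ and $\beta$. Three rules remove most terms of (2.2).

**(R1)** If $K$ acts on a torus by both a reflection and a non-trivial translation, that torus block vanishes. This is the last case in the definition of $\Gamma^{(j)}$.

**(R2)** The block $\Psi$ vanishes unless $K$ contains one of the four elements $s_1s_2^as_3^b$.

By the Riemann identity, $\Psi$ vanishes if $K$ fixes a supercharge. The four supercharges carry the four characters of $G$ that are $-1$ on $s_1$ and $+1$ on $s_2,s_3$. If $K$ contains no $s_1s_2^as_3^b$, one of these characters is trivial on $K$.

**(R3)** The hidden block vanishes if $u_\alpha$ and $u_\beta$ are independent modulo $E_8$.

To see this, note that every non-empty sum $u$ of distinct $u_a$ either equals $u_0$ or has exactly four half-odd entries. The $u_a$ are therefore independent modulo $E_8$. All vectors of $E_8+u$ have integer squared length, which is then at least one. For independent arguments, every modular image of $\Theta[u_\alpha,u_\beta]$ is consequently $O(q^{1/2})$. Thus $\Theta/\eta^{12}$ is a modular form of weight $-2$ for a subgroup of finite index, holomorphic at all cusps, and so it is zero.

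For each of the fifteen non-zero classes $u$ we also have
$$\Theta[0,u]=\vartheta_3^4\vartheta_4^4.\tag{2.3}$$
For $u_0$ the sum is $\frac12(\vartheta_3^8+\vartheta_4^8-\vartheta_2^8)$, and Jacobi's identity gives (2.3). For the other classes the integer vectors give (2.3) and the half-integer vectors cancel. The modular images $\Theta[u,0]$ and $\Theta[u,u]$ are then independent of $u$ too.

## 3. Fayet–Iliopoulos $D$-term calculation

Let $P$ be the observable lattice momentum and $Q=(P_1,P_2,P_3)$. The anomalous charge $Q_A$ is the component of $Q$ along $\operatorname{Tr}Q$, where the trace runs over massless fermions of one helicity. We use the potential and normalisation of [6,7]:
$$V_{\text{total}}=V_{\text{one-loop}}+V_D,\qquad V_D=\tfrac12g_s^2\zeta^2,\qquad\zeta=M_s^2\,\frac{\operatorname{Tr}Q_A}{192\pi^2}.\tag{3.1}$$
The four-dimensional coupling $g_s$ is held fixed.

The one-loop FI term is computed from the torus expectation value of the worldsheet $R$-current times the gauge current [3]. This amounts to inserting $(r_1+r_2+r_3)Q$ in (2.2). The anomaly is obtained by inserting $r_0Q$ and taking the massless term. With unbroken SUSY the two are proportional, which gives the formula for $\zeta$. We now show that this relation persists in our model.

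Insert in (2.2) any function of $r$ times any odd function of $P$. Rules (R1) and (R3) still hold. If $2v_\alpha\cdot v_\beta\in\mathbb Z$, the observable sum vanishes under $P\to-P$. The only product of generating vectors outside $\frac12\mathbb Z$ is $v_1\cdot v_2=-\frac14$. Hence $K$ must map onto the whole point group $\mathbb Z_2\times\mathbb Z_2$.

By (R1), $K$ is then generated by $b_1s_2^as_3^b$ and $b_2s_1^t$, and (R3) forces $t=0$. Four subgroups remain, and none involves $s_1$. By (2.3) they contribute equally.

Let $\mathcal M$ be the supersymmetric orbifold by $b_1$ and $b_2$ alone. The same argument leaves one subgroup in $\mathcal M$, with weight $\frac14$, whereas our four have total weight $\frac4{32}$. For all these insertions, therefore,
$$\langle\,\cdots\rangle=\tfrac12\langle\,\cdots\rangle_{\mathcal M}.\tag{3.2}$$
The tadpole and the anomaly are both half of those of $\mathcal M$. Their ratio has its supersymmetric value for all geometric moduli.

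The hidden charges have zero trace, by reflection of the hidden lattice.

## 4. Partition function and one-loop potential

The one-loop potential is
$$V_{\text{one-loop}}=-\frac{M_s^4}{32\pi^4}\,I,\qquad I=\int_{\mathcal F}\frac{d^2\tau}{\tau_2^3}\,Z,\tag{4.1}$$
where, as usual, $\tau_1$ is integrated first at large $\tau_2$.

By (R2), a contributing subgroup $K$ contains some $\gamma=s_1s_2^as_3^b$. By (R1), it then contains no reflection of the first torus, so it lies in $\langle b_1,s_1,s_2,s_3\rangle$. On this group the map $\alpha\mapsto u_\alpha$ is injective modulo $E_8$. Rule (R3) now gives $K=\{1,\gamma\}$.

Define
$$\Gamma_{2,2}(\tau;T,U)=\sum_{m_i,n_i\in\mathbb Z}q^{\lambda}\bar q^{\bar\lambda},\qquad
\lambda=\frac{|m_2-Um_1+T(n_1+Un_2)|^2}{4T_2U_2},\qquad\bar\lambda=\lambda+m_1n_1+m_2n_2.\tag{4.2}$$
We call the moduli of the second and third tori, before the quotient, $(2T^{(2)},U^{(2)})$ and $(T^{(3)},U^{(3)})$.

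In the terms $(\alpha,\beta)=(1,\gamma)$ we have $\Psi=\vartheta_2^4$, and both gauge blocks are given by (2.3). The sum over $a,b$ gives a factor of four and restricts both momenta on the second torus to even values. Hence
$$Z=2\,\Gamma^{(1)}[1,s_1]\,\frac{A(q)B(\bar q)}{\bar q}\,\Gamma_{2,2}(2\tau;T^{(2)},U^{(2)})\,\Gamma_{2,2}(\tau;T^{(3)},U^{(3)})+\text{two modular images},\tag{4.3}$$
where
$$\begin{aligned}
A(q)&=\frac{\vartheta_2^4}{16\eta^{12}}=\prod_{n\ge1}\Big(\frac{1+q^n}{1-q^n}\Big)^8=\sum A_Nq^N=1+16q+\dots,\\
B(q)&=\frac{q\,\vartheta_3^8\vartheta_4^8}{\eta^{24}}=\prod_{n\ge1}\Big(\frac{1-q^{2n-1}}{1-q^{2n}}\Big)^8=\sum B_Nq^N=1-8q+\dots
\end{aligned}\tag{4.4}$$

After dividing by $s_1$, the first torus is the $X^2$ circle, of radius $e^\sigma$, fibred over a circle of radius $R$. We write its moduli as
$$T^{(1)}=\tfrac12+\xi_+-\xi_-+iRe^{\sigma},\qquad U^{(1)}=\tfrac12+\xi_++\xi_-+iRe^{-\sigma}.\tag{4.5}$$
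A state with momentum $m$ and winding $n$ on the fibre has weights
$$h_1=\tfrac14(me^{-\sigma}-ne^\sigma)^2,\qquad\bar h_1=\tfrac14(me^{-\sigma}+ne^\sigma)^2.$$
On the other two tori the weights are $(h_2,\bar h_2)=(2\lambda,2\bar\lambda)$ and $(h_3,\bar h_3)=(\lambda,\bar\lambda)$.

We next unfold the integral [18]. In Lagrangian form along the base circle, (4.3) is a sum over pairs $(w,k)$ of integers that are not both even, with weight $2R\,\tau_2^{-1/2}e^{-\pi R^2|k+w\tau|^2/\tau_2}$. Each pair is a modular image of some $(0,k)$ with $k$ odd. We may keep only these pairs and replace $\mathcal F$ by the strip $|\tau_1|<\frac12$. A fibre state then carries the phase $\exp 2\pi ik(m\operatorname{Re}U^{(1)}+n\operatorname{Re}T^{(1)})$.

This step is valid for $R>\sqrt2$. Indeed, $|AB|\le\prod(1-|q|^n)^{-24}\le e^{2\pi/\tau_2}$, and the lattice sums grow only as a power of $1/\tau_2$. The unfolded integral thus converges absolutely at small $\tau_2$.

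The $\tau_1$ integral imposes
$$h\equiv N+h_1+h_2+h_3=\bar N-1+\bar h_1+\bar h_2+\bar h_3.\tag{4.6}$$
The $\tau_2$ integral is elementary:
$$\int_0^\infty\frac{d\tau_2}{\tau_2^{7/2}}\,e^{-\pi R^2k^2/\tau_2-4\pi h\tau_2}=\frac{3f(4\pi kR\sqrt h)}{4\pi^2R^5k^5},\qquad f(z)=\Big(1+z+\frac{z^2}3\Big)e^{-z}.$$
Setting $x=2\pi R$ and $z=2kx\sqrt h$, we obtain the exact result
$$I=\frac{96\pi^2}{x^4}\,S,\qquad S=\sum_{k=1,3,\dots}\frac1{k^5}\sum(-1)^{m+n}A_NB_{\bar N}\cos\!\big(2\pi k[\xi_+(m+n)+\xi_-(m-n)]\big)\,f(z).\tag{4.7}$$
The inner sum runs over all $N,\bar N\ge0$ and lattice vectors satisfying (4.6).

For $F(h)=f(z)$ and $c=4k^2x^2$ we have
$$F'=-\frac c6(1+z)e^{-z},\qquad F''=\frac{c^2}{12}e^{-z}.\tag{4.8}$$
Each term is thus twice continuously differentiable in the moduli, even where $h=0$. By (A.1), $|A_NB_{\bar N}|\le e^{17.6\sqrt{h+1}}$, and the number of terms below a given $h$ grows as a power of $h$. Since $17.6<4\pi\sqrt2$, the series can be differentiated twice term by term.

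## 5. Spontaneous SUSY breaking and the light levels

The element $s_1$ combines a translation with $(-1)^F$. The breaking is therefore of SSS type, with gravitino mass $M_s/2R$.

Consider the line $\mathcal L$, parametrised by $R$, on which $\sigma=\xi_\pm=0$ and the other four complex moduli equal $e^{2\pi i/3}$. There the fibre sum, including the sign $(-1)^{m+n}$, and the sum (4.2) take their $SU(2)$ and $SU(3)$ forms
$$|X_0|^2-4(q\bar q)^{1/4}|X_1|^2,\qquad|Y_0|^2+18(q\bar q)^{1/3}|Y_1|^2,\tag{5.1}$$
with
$$\begin{aligned}
X_0&=\sum_{i\in\mathbb Z}q^{i^2}=1+2q+\dots,&X_1&=\sum_{i\ge0}q^{i(i+1)}=1+q^2+\dots,\\
Y_0&=\sum_{i,j\in\mathbb Z}q^{i^2+ij+j^2}=1+6q+\dots,&Y_1&=\tfrac13\sum_{i,j\in\mathbb Z}q^{i^2+ij+j^2+i+j}=1+q+\dots
\end{aligned}$$
On the second torus $q$ is replaced by $q^2$.

The terms of (4.7) fall into eight classes $\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)\in\{0,1\}^3$, according to the summand of (5.1) chosen in each torus. Set
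$$h_\epsilon=\frac{\epsilon_1}4+\frac{2\epsilon_2}3+\frac{\epsilon_3}3,\qquad\mu_\epsilon=4^{\epsilon_1}18^{\epsilon_2+\epsilon_3},\qquad L_\epsilon(q)=X_{\epsilon_1}(q)Y_{\epsilon_2}(q^2)Y_{\epsilon_3}(q).$$
A term of class $\epsilon$ has $h=h_\epsilon+\ell$ for an integer $\ell\ge0$. By (4.6), it comes from order $q^\ell$ in $AL_\epsilon$ and order $\bar q^{\,\ell+1}$ in $BL_\epsilon$.

At $\ell=0$ the coefficients of a class add up to
$$d_\epsilon=(-1)^{\epsilon_1}\mu_\epsilon\big[-8+(2-2\epsilon_1)+(6-5\epsilon_3)\big].\tag{5.2}$$

| $\epsilon$ | 000 | 100 | 001 | 101 | 010 | 110 | 011 | 111 |
|---|---|---|---|---|---|---|---|---|
| $h_\epsilon$ | $0$ | $1/4$ | $1/3$ | $7/12$ | $2/3$ | $11/12$ | $1$ | $5/4$ |
| $d_\epsilon$ | $0$ | $8$ | $-90$ | $504$ | $0$ | $144$ | $-1620$ | $9072$ |

We show in section 6 that no massless state in (4.3) winds the base circle. Hence $N_b^0-N_f^0=2d_{000}=0$ along $\mathcal L$.

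The table explains the minimum. The level $h=\frac14$ makes the potential negative at large $R$. The level $h=\frac13$ is only slightly heavier, but has the opposite sign and a much larger coefficient. The two balance at a radius where both are exponentially small.

### 5.1 T-duality

The series (4.7) is invariant under a separate $SL(2,\mathbb Z)$ for each of $T^{(2)},U^{(2)},T^{(3)},U^{(3)}$. Each group contains a rotation of order three about $e^{2\pi i/3}$.

The relabellings $(m,n)\to(n,m)$ and $(m,n)\to(-n,-m)$ give two more symmetries. They reverse the signs of $(\sigma,\xi_-)$ and of $(\sigma,\xi_+)$ respectively.

These symmetries fix $\mathcal L$ pointwise. All eleven transverse first derivatives therefore vanish on $\mathcal L$, and the Hessian there is diagonal. In each of the four complex moduli it is proportional to the identity, so its sign is that of the Laplacian.

Differentiating (4.2) gives $T_2^2\nabla_T^2\lambda=\lambda+\bar\lambda$ and $T_2^2|\nabla_T\lambda|^2=\lambda\bar\lambda$, and the same relations hold for $U$. The hyperbolic Laplacians in $T^{(j)}$ and $U^{(j)}$ thus act in the same way:
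$$\Delta_jF=F''h_j\bar h_j+F'(h_j+\bar h_j),\qquad j=2,3.\tag{5.3}$$
Similarly, on $\mathcal L$,
$$\partial_\sigma^2F=4F''h_1\bar h_1+2F'(h_1+\bar h_1),\tag{5.4}$$
while $\partial_{\xi_+}^2$ and $\partial_{\xi_-}^2$ multiply a term by $-16\pi^2k^2\bar h_1$ and $-16\pi^2k^2h_1$.

## 6. Absence of tachyons

A physical tachyon needs holomorphic weight below $\frac12$ and antiholomorphic weight below $1$. There are three kinds of sector $\alpha$.

- If $\alpha$ contains a reflection, $r$ has two half-odd entries, so $r^2/2\ge\frac14$. The four twisted bosons add another $\frac14$.
- If $\alpha$ is a translation without $s_1$, then $r\in\mathcal W$ and $r^2/2\ge\frac12$.
- If $\alpha$ is a translation containing $s_1$, both gauge momenta have squared length at least one, by section 2.2. The antiholomorphic weight is then at least $1$.

None of these bounds depends on the moduli. The model is thus free of tachyons on the whole geometric moduli space. The last case is the protection familiar from $SO(16)\times SO(16)$ interpolations [19].

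The same bounds show that a massless state in a translation sector has vanishing torus momentum on one side, and squared momentum at most $2$ on the other. If it wound the base circle, the two momenta would differ by at least $\sqrt2R$. For $R>\sqrt2$ this is impossible, as claimed in section 5.

## 7. Chiral sector analysis

By (3.2), it is enough to find the chiral fermions of $\mathcal M$. Its untwisted spectrum is symmetric under $P\to-P$ and does not contribute.

Write $b_3=b_1b_2$, with shift $v_3=(\frac12,-\frac12,0)$. Each sector $b_j$ has sixteen fixed tori with identical spectra. Its massless fermions with $r_0=\frac12$ have $r_j=-\frac12$, and their other two entries vanish. With $P'$ the hidden momentum, they obey
$$P^2+P'^2+2N_{\text{osc}}=\tfrac32.$$
Projection by $b_j$ itself is level matching. For the states without oscillators below, the other projection in (2.2) reads $(r-P)\cdot v_\beta\in\mathbb Z$.

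In the sectors $b_1$ and $b_3$, $P'$ is one of the sixteen unit vectors of $E_8+u_0$, and $P=\pm v_j$. Projection by $b_2$ keeps $P=-v_1$ and $P=+v_3$. One fixed torus from each sector gives a total charge $16(v_3-v_1)=8(1,-2,1)$.

In the sector $b_2$ we have $P'=0$. The oscillator states have $P=\pm v_2$. Two survive for each sign, so their charges cancel. For $P^2=\frac32$, projection by $b_1$ requires $P_3-P_2\equiv\frac12\pmod2$. This leaves the $SO(10)$ representations
$$\mathbf{16}_{(0,-1/2,0)}+\mathbf{10}_{(1/2,0,1/2)}+\mathbf 1_{(-1/2,1,-1/2)}+\mathbf 1_{(-1/2,-1,-1/2)},$$
with total charge $4(1,-2,1)$.

Thus $\mathcal M$ has sixteen net spinors and $\operatorname{Tr}Q=192(1,-2,1)$. The net number of spinors is measured by the odd insertion $P_4P_5P_6P_7P_8$, so (3.2) applies to it too. Our model has eight net families and
$$\operatorname{Tr}Q=96(1,-2,1),\qquad\operatorname{Tr}Q_A=96\sqrt6.\tag{7.1}$$

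As a check, the mixed $SO(10)^2\,U(1)$ anomaly is $8\,[\,2(0,-\frac12,0)+(\frac12,0,\frac12)\,]=\frac1{24}\operatorname{Tr}Q$. This is the value required by the Green–Schwarz mechanism.

The extra gauge bosons on $\mathcal L$ add no further trace. Each carries hidden charge or is odd under a half-translation of $X^2$, $X^5$ or $X^6$, and these translations are symmetries of the model.

Substituting (7.1) into (3.1) gives
$$V_{\text{total}}=\frac{M_s^4}{32\pi^4}\,\big(24g_s^2-I\big).\tag{7.2}$$

## 8. Results

A minimum of the potential is a maximum of $I$. By section 5.1, three steps remain:

1. find a non-degenerate maximum of $I$ along $\mathcal L$;
2. show that $\partial_\sigma^2S$, $\partial_{\xi_\pm}^2S$, $\Delta_2S$ and $\Delta_3S$ are negative there;
3. compare the value of $I$ with $24g_s^2$.

Throughout this section we work on $\mathcal L$ with $18\le x\le18.25$. Put
$$\varphi(z)=z^4e^{-z},\qquad\varphi_0=\varphi(2x)<0.0256\,e^{-x}.$$
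We define the *size* of a set of terms of (4.7) as $\sum k^{-5}|A_NB_{\bar N}|\varphi(z)$. A term is called massive if $h>0$. Appendix A proves three bounds.

- **(B1)** All massive terms together have size less than $0.2$.
- **(B2)** The terms with $k=1$, $\ell=1$, $\epsilon_2=0$ have size less than $4500\,\varphi_0$.
- **(B3)** The other terms with $\ell\ge1$, together with all massive terms with $k\ge3$, have size less than $61\,\varphi_0$.

### 8.1 The Scherk–Schwarz radius

Let $S_1$ and $S_2$ be the series $S$ with $f$ replaced by
$$f_1=\Big(4+4z+\frac53z^2+\frac13z^3\Big)e^{-z},\qquad f_2=\Big(20+20z+9z^2+\frac73z^3+\frac13z^4\Big)e^{-z}.$$
Then $dI/dx=-96\pi^2x^{-5}S_1$ and $d^2I/dx^2=96\pi^2x^{-6}S_2$.

The $\ell=0$ terms of classes $000$ and $010$ sum to zero, so
$$S=8f(x)-90f\big(\sqrt{4/3}\,x\big)+504f\big(\sqrt{7/3}\,x\big)+\text{remainder},\tag{8.1}$$
and likewise for $S_1$ and $S_2$. The remainder consists of the last three columns of the table, with $k=1$, and the terms in (B2) and (B3).

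On our interval,
$$e^{(2-\sqrt{11/3})x}<4.74,\qquad e^{(2-\sqrt5)x}<0.0143.\tag{8.2}$$
The three columns therefore have $\sum|d_\epsilon|\varphi(z)<2400\,\varphi_0$. Adding (B2) and (B3) gives less than $7000\,\varphi_0<180\,e^{-x}$.

Every remainder term has $z>34$, where $f<\varphi/3000$, $f_1<\varphi/80$ and $f_2<\varphi/2$. The remainders in $e^xS$, $e^xS_1$ and $e^xS_2$ are thus smaller in magnitude than $0.06$, $2.3$ and $90$.

The three explicit terms take the following values, rounded to the last digit shown.

| quantity | $h=1/4$ | $h=1/3$ | $h=7/12$ | range including the remainder |
|---|---|---|---|---|
| $e^xS$ at $x=18$ | $1016$ | $-921.40$ | $10.63$ | $(105.1,\ 105.4)$ |
| $e^xS_1$ at $x=18$ | $20480$ | $-21120.3$ | $314.7$ | $(-329,\ -323)$ |
| $e^xS_1$ at $x=18.25$ | $21265.9$ | $-21109.0$ | $286.7$ | $(441,\ 447)$ |

Each explicit term of $e^xS_2$ is an increasing polynomial times a non-increasing exponential. Bounding the two factors separately at the endpoints gives, on the whole interval,
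$$e^xS_2<436400-467700+9900+90<0.$$

So $I$ is strictly concave on the interval. It is increasing at $x=18$ and decreasing at $x=18.25$, and has a unique non-degenerate maximum $I_*$ at some $x_*=2\pi R_*$ in between.

By concavity, $I(18)\le I_*\le I(18)+\frac14I'(18)$. Since $96\pi^2e^{-18}/18^4=1.3746\ldots\times10^{-10}$, the table gives
$$1.44\times10^{-8}<I_*<1.52\times10^{-8}.\tag{8.3}$$

### 8.2 The other eleven moduli

A massive term has $h\ge\frac14$, $z\ge18$, $h_j\le h$ and $\bar h_j\le h+1$. From (4.8),
$$0\le F''h_j\bar h_j\le\frac{1+1/h}{12}\,\varphi(z),\qquad0\le-F'(h_j+\bar h_j)\le0.06\,\varphi(z).$$
It follows that
$$|\Delta_jF|\le\frac{1+1/h}{12}\,\varphi(z),\qquad|\partial_\sigma^2F|\le2\varphi(z).\tag{8.4}$$
For the $\xi_\pm$ derivatives, $z^2f<0.4\,\varphi$ gives
$$16\pi^2k^2\max(h_1,\bar h_1)\,f(z)\le\frac{20\pi^2}{x^2}\,z^2f(z)<\tfrac14\varphi(z).\tag{8.5}$$

**The directions $\sigma$, $\xi_+$ and the third torus.** The massless terms that depend on the moduli are the two $SU(2)$ roots and the six $SU(3)$ roots. Each has coefficient $+1$ and weights $(0,1)$ on its own torus.

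By (5.3), (5.4) and (4.8), their contributions are negative for every $k$. At $k=1$ they give $-8x^2/3$, $-32\pi^2$ and $-4x^2$ to $\partial_\sigma^2S$, $\partial_{\xi_+}^2S$ and $\Delta_3S$. By (B1), (8.4) and (8.5), the massive terms change each quantity by less than $0.4$. All three are negative.

**The direction $\xi_-$.** At $\ell=0$ we have $h_1=\epsilon_1/4$, and every class with $\epsilon_1=1$ has $d_\epsilon>0$. These classes all contribute negatively. Keeping only class $100$ with $k=1$, and bounding the terms with $\ell\ge1$ by (B2), (B3) and (8.5), we get
$$\partial_{\xi_-}^2S<-32\pi^2f(x)+\tfrac14\cdot4561\,\varphi_0<(-40000+30)\,e^{-x}<0.$$

**The second torus.** Within a class, $h_2$ and $\bar h_2$ increase in steps of two. We split the terms into three groups.

First take $k=1$ and $\ell=0$. Then $h_2=\bar h_2=2\epsilon_2/3$, so only $\epsilon_2=1$ contributes, with
$$\Delta_2F=\frac{\varphi_0}{27}\,e^{2x-z}\Big[1-\frac{3(1+z)}{2x^2}\Big].$$
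The bracket is less than one, and it exceeds $0.828$ at $z=2x$. By the table of section 5 and (8.2), this group contributes at most
$$\frac{\varphi_0}{27}\,\big(144\cdot4.74-1620\cdot0.828+9072\cdot0.0143\big)<-19\,\varphi_0.$$

Next take the terms in (B2). They have $h_2=0$, and contribute only if $\bar h_2=2$. In that case the second torus carries all the antiholomorphic excitation, so $\bar N=0$ and the coefficient has sign $(-1)^{\epsilon_1}$. There are six such lattice vectors, and the coefficient of $q$ in $AL_\epsilon$ is at most $24$. The total coefficient of a class is thus at most $144\mu_\epsilon$ in magnitude.

For these terms $\Delta_2F=2F'$, which lies between $-0.01\,\varphi(z)$ and $0$. Only classes $100$ and $101$ contribute positively. By (A.3) they give less than
$$0.01\cdot144\,(4\cdot0.0224+72\cdot0.00023)\,\varphi_0<0.2\,\varphi_0.$$

Finally take the terms in (B3). Those with $k=1$ have $h\ge\frac53$, so (8.4) gives $|\Delta_2F|\le\frac2{15}\varphi$. Those with $k\ge3$ have size below $10^{-6}\varphi_0$, as shown in Appendix A. The group contributes less than $8.2\,\varphi_0$.

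Adding the three groups gives $\Delta_2S<-10\,\varphi_0<0$.

### 8.3 The uplift

The gradient of $I$ vanishes at (1.1), and its Hessian is diagonal with twelve negative entries. The point is therefore a non-degenerate local minimum of $V_{\text{one-loop}}$ in all the geometric moduli. Equations (4.1) and (8.3) give its energy (1.2).

The $D$-term does not depend on these moduli, so the same point is a local minimum of $V_{\text{total}}$. By (7.2), its energy is positive exactly when $g_s^2>g_c^2=I_*/24$, and
$$6.0\times10^{-10}<g_c^2<6.4\times10^{-10}.\tag{8.6}$$
In particular, every $g_s\ge2.6\times10^{-5}$ gives an uplift.

## 9. Discussion & Conclusions

The three statements listed in the introduction are exact at tree level and one loop. The uplift (8.6) also uses the potential (3.1), which we have taken from [6,7]. That potential keeps the square of the FI term and omits the other two-loop contributions. We have not computed these. They could compete with the exponentially small one-loop curvatures, especially those of the second torus.

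We do not claim a de Sitter vacuum. In the Einstein frame, (7.2) is proportional to $g_s^4(24g_s^2-I_*)$. Its only stationary point at non-zero coupling is $g_s^2=I_*/36$, where the energy is negative, so the uplifted configuration has a dilaton tadpole. The untwisted sector also contains scalars of both signs of $Q_A$, as in the models of [7]. We have set them to zero, but they can become tachyonic through loop effects and relax the $D$-term. Our minimum is local and concerns the geometric moduli only. The model has eight families and is not meant to be realistic.

Within this framework, two restrictions of the earlier examples have been removed. The uplift occurs at a minimum in all twelve geometric moduli, and it does not need a coupling of order one. Both improvements come from the hidden shifts. Through (R3), they reduce the vacuum amplitude to a single modular orbit whose massless level cancels at (1.1), while keeping half the anomaly of a supersymmetric orbifold. A natural next step is to seek the same structure in a three-family model with no scalars that can cancel the FI term.

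## Appendix A. Bounds on the heavy levels

Define $p_j(n)$ by $\prod_{i\ge1}(1-q^i)^{-j}=\sum p_j(n)q^n$. For $t>0$ one has $\prod(1-e^{-it})^{-1}\le e^{\pi^2/6t}$. Hence $p_j(n)\le e^{nt+j\pi^2/6t}$, and optimising over $t$ gives
$$p_j(n)\le e^{\pi\sqrt{2jn/3}}.\tag{A.1}$$
The products (4.4) show that $A_N\le p_{16}(N)$ and $|B_N|\le p_8(N)$.

**Counting terms.** The coefficients of $X_0$ and $X_1$ are bounded by those of $(1-q)^{-2}$.

For $n\ge1$, the coefficient of $q^n$ in $Y_0$ or $Y_1$ is at most $6n$. For $n=1$ this is explicit. For $n\ge2$ it follows because $j$ takes at most $1+2\sqrt{4(n+1/3)/3}$ values, with at most two values of $i$ for each. Since $6n\le\binom{n+5}5$, both series are bounded coefficientwise by $(1-q)^{-6}$.

So $L_\epsilon$ is bounded by $(1-q)^{-8}(1-q^2)^{-6}$, and hence by $\prod(1-q^i)^{-8}$. At fixed $k$, $\epsilon$ and $\ell$ we conclude that
$$\sum|A_NB_{\bar N}|\le\mu_\epsilon w_\ell,\qquad w_\ell=p_{24}(\ell)\,p_{16}(\ell+1).\tag{A.2}$$
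Here $\sum_\epsilon\mu_\epsilon=1805$, and
$$w_0=16,\qquad w_1=24\cdot152,\qquad w_2=324\cdot1088,\qquad w_3=3200\cdot6460.$$

**Terms with $k=1$ and $\ell\ge1$.** For $h\ge1$ and $x\ge18$,
$$\varphi(2x\sqrt h)\le E(h)\,\varphi_0,\qquad E(h)=h^2e^{-36(\sqrt h-1)}.$$
The function $E$ is decreasing, with $E(1)=1$ and
$$\begin{gathered}
E(\tfrac54)<0.0224,\quad E(\tfrac43)<0.0068,\quad E(\tfrac{19}{12})<2.3\times10^{-4},\quad E(\tfrac53)<7.9\times10^{-5},\\
E(\tfrac{23}{12})<3.6\times10^{-6},\quad E(2)<1.4\times10^{-6},\quad E(\tfrac94)<7.8\times10^{-8},\quad E(3)<3.3\times10^{-11}.
\end{gathered}\tag{A.3}$$
In units of $\varphi_0$, the sizes are therefore bounded as follows:
$$\begin{aligned}
\ell=1,\ \epsilon_2=0:&\quad w_1\big[1+4E(\tfrac54)+18E(\tfrac43)+72E(\tfrac{19}{12})\big]<4500,\\
\ell=1,\ \epsilon_2=1:&\quad18w_1\big[E(\tfrac53)+4E(\tfrac{23}{12})+18E(2)+72E(\tfrac94)\big]<8.2,\\
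\ell=2:&\quad w_2\big[E(2)+1804E(\tfrac94)\big]<50.2,\\
\ell=3:&\quad1805\,w_3E(3)<1.3.
\end{aligned}$$
The first line is (B2).

For $\ell\ge4$, evaluating the generating functions at $q=\frac18$ gives
$$w_\ell\le8^{2\ell+1}\prod_{i\ge1}(1-8^{-i})^{-40}<3500\cdot64^\ell.$$
The sequence $t_\ell=3500\cdot64^\ell E(\ell)$ is log-convex, because the second derivative of its logarithm is $9\ell^{-3/2}-2\ell^{-2}>0$. We have $t_4<2.2\times10^{-4}$, $t_5<4.5\times10^{-6}$ and $t_{36}<4\times10^{-7}$. Hence
$$\sum_{\ell=4}^{36}w_\ell E(\ell)<t_4+32\,t_5<3.7\times10^{-4}.$$

For $\ell>36$, (A.1) gives $w_\ell\le e^{23\sqrt\ell}$, and $\sum_{\ell>36}\ell^2e^{36-13\sqrt\ell}<10^{-14}$. After multiplying by $1805$, the terms with $\ell\ge4$ have size less than $0.7\,\varphi_0$. The $k=1$ part of (B3) is thus less than $60.4\,\varphi_0$.

**Massive terms with $k=1$ and $\ell=0$.** Apart from classes $100$ and $001$, these have $h\ge\frac7{12}$. Their size is at most
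$$16\,\big[4\varphi(18)+18\varphi(20.78)+1782\,\varphi(27.49)\big]<0.18.$$
Since $\varphi_0<4\times10^{-10}$, all massive terms with $k=1$ have total size less than $0.19$.

**Massive terms with $k\ge3$.** For $z\ge x$,
$$\sum_{k\ge3}k^{-5}\varphi(kz)=\varphi(z)\sum_{k\ge3}\frac{e^{-(k-1)z}}k<e^{-2x}\varphi(z).$$
These terms therefore have size less than $0.19\,e^{-2x}<10^{-6}\varphi_0$. This completes the proof of (B1) and (B3).

## References

[1] J. Scherk and J. H. Schwarz, Phys. Lett. B82 (1979) 60; R. Rohm, Nucl. Phys. B237 (1984) 553; C. Kounnas and M. Porrati, Nucl. Phys. B310 (1988) 355.

[2] M. Dine, N. Seiberg and E. Witten, Nucl. Phys. B289 (1987) 589.

[3] J. J. Atick, L. J. Dixon and A. Sen, Nucl. Phys. B292 (1987) 109; M. Dine, I. Ichinose and N. Seiberg, Nucl. Phys. B293 (1987) 253.

[4] J. J. Atick and A. Sen, Nucl. Phys. B296 (1988) 157.

[5] C. P. Burgess, R. Kallosh and F. Quevedo, JHEP 10 (2003) 056.

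[6] A. R. Diaz Avalos, A. E. Faraggi, V. G. Matyas and B. Percival, *Fayet–Iliopoulos D-term in non-supersymmetric heterotic string orbifolds*, arXiv:2302.10075.

[7] A. R. Diaz Avalos, A. E. Faraggi, V. G. Matyas and B. Percival, *D-term uplifts in non-supersymmetric heterotic string models*, arXiv:2306.16878.

[8] L. A. Detraux, A. R. Diaz Avalos, A. E. Faraggi and B. Percival, arXiv:2407.19980.

[9] E. Basaad, L. A. Detraux, A. R. Diaz Avalos, A. E. Faraggi and B. Percival, arXiv:2408.03928.

[10] I. Antoniadis, A. R. Diaz Avalos and A. E. Faraggi, *A perturbatively stable non-supersymmetric string model with AdS vacuum*, arXiv:2504.19364.

[11] C. Angelantonj, M. Cardella and N. Irges, arXiv:hep-th/0608022.

[12] H. Itoyama and T. R. Taylor, Phys. Lett. B186 (1987) 129; C. Kounnas and H. Partouche, arXiv:1607.01767.

[13] I. Florakis and J. Rizos, arXiv:1608.04582; I. Florakis, J. Rizos and K. Violaris-Gountonis, arXiv:2110.06752 and arXiv:2206.09732.

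[14] P. Ginsparg and C. Vafa, Nucl. Phys. B289 (1987) 414.

[15] C. Kounnas and H. Partouche, arXiv:1701.00545.

[16] E. Pontón and E. Poppitz, arXiv:hep-ph/0105021.

[17] L. Dixon, J. A. Harvey, C. Vafa and E. Witten, Nucl. Phys. B274 (1986) 285; L. E. Ibáñez, H. P. Nilles and F. Quevedo, Phys. Lett. B187 (1987) 25.

[18] K. H. O'Brien and C.-I Tan, Phys. Rev. D36 (1987) 1184; B. McClain and B. D. B. Roth, Commun. Math. Phys. 111 (1987) 539.

[19] C. Angelantonj, I. Florakis and M. Tsulaia, arXiv:1407.8023.
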